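# A short proof of the Connes–Sullivan trace theorem for quasi-Fuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the trace theorem that recovers the geometric measure on a quasi-Fuchsian limit set from the quantized differential $[F,Z]$ of the Riemann map. The proof uses no double operator integrals, Besov spaces, orbit counting or three-dimensional hyperbolic geometry. It also shows that the singular values of $[F,Z]$ have exact order $k^{-1/p}$. Hence the constant in the trace formula is positive for every nonzero positive trace.

## 1. Introduction

Let $G\subset \mathrm{PSL}(2,\mathbb C)$ be a finitely generated quasi-Fuchsian group without parabolic elements. Thus $G$ is discrete and its limit set $\Lambda\subset\mathbb C$ is a Jordan curve. Torsion is allowed. Let $\Omega$ be the interior of $\Lambda$, and let $Z:\mathbb D\to\Omega$ be a Riemann map. By Carathéodory's theorem, $Z$ extends to a homeomorphism of the closures, which maps $\mathbb T=\partial\mathbb D$ onto $\Lambda$.

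Let $p\le 2$ be the Hausdorff dimension of $\Lambda$. A finite, possibly complex, Borel measure $\sigma$ on $\Lambda$ is *geometric* if
$$\sigma(gE)=\int_E|g'|^p\,d\sigma\qquad(g\in G,\ E\subset\Lambda\text{ Borel}).$$

Let $P$ be the Riesz projection of $L^2(\mathbb T)$ onto the Hardy space $H^2$, and let $F=2P-1$. Functions on $\mathbb T$ act by multiplication. For a bounded Borel function $f$ on $\Lambda$, let $M_f$ denote multiplication by $f\circ Z$. Put
$$T=[F,Z],$$
and write $\mu(k,T)$, $k\geq0$, for its singular values.

**Theorem.** *Suppose $p>1$, and let $\nu$ be the geometric probability measure on $\Lambda$.*

**(a)** *There are constants $c,C>0$ such that*
$$c(k+1)^{-1/p}\le\mu(k,T)\le C(k+1)^{-1/p}\qquad(k\ge0).$$
*In particular, $T\in\mathcal L_{p,\infty}$.*

**(b)** *For every bounded trace $\varphi$ on $\mathcal L_{1,\infty}$ and every $f\in C(\Lambda)$,*
$$\varphi(M_f|T|^p)=c(G,\varphi)\int_\Lambda f\,d\nu,\qquad\text{where }c(G,\varphi)=\varphi(|T|^p).$$

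**(c)** *We have $c(G,\varphi)>0$ for every nonzero positive trace $\varphi$, and in particular for every Dixmier trace.*

The existence of $\nu$ is classical [12, 13] and is presupposed in the statement, as it is in [5]. Its uniqueness, which the argument needs, is proved below.

### Previous work

The theorem comes from joint work of Connes and Sullivan. It is stated with a sketch of proof in [2, Chapter IV, §3, Theorem 17]. Connes, Sukochev and Zanin gave a complete proof in [5, Theorem 1.1]. Their statement consists of the upper bound in (a), part (b), and part (c) for Dixmier traces $\mathrm{Tr}_\omega$ with $\omega$ power invariant. I know of no other complete proof.

An analogue for Julia sets appears in [4]. Later estimates for powers and commutators, related to the key operator estimate of [5], appear in [3, 7, 11]. These also use operator integrals.

### What is new

We keep the Connes–Sullivan plan for (b), which is to show that the left side defines a geometric measure. Each substantial step of [5] is replaced by a short direct argument.

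| Step | In [5] | Here |
|---|---|---|
| Geometry | Theorems of Bers, Gehring–Väisälä, Ahlfors, Bishop–Jones and Bowditch; Sullivan's orbit counting and uniqueness theorems | A computation with three points of $\Lambda$ (§2) |
| Upper bound | Peller's theorem, Bergman projections and real interpolation | Bessel's inequality and the Schwarz lemma (§3) |
| Positivity | The converse part of Peller's theorem, zeta functions and a Tauberian theorem | Test vectors with disjoint supports (§4) |
| Taking $p$-th powers | Double operator integrals, Bochner integration in ideals, and perturbation theorems for moduli and powers | Two resolvent identities in a quotient C\*-algebra (§5) |

The lower bound in (a) and the removal of power invariance from (c) go beyond the statement in [5]. No lemma of [2] or [5] is assumed.

### Notation and textbook facts

The constants implicit in $\lesssim$ and $\asymp$ depend only on $G$, $Z$ and the measure under discussion.

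For a bounded operator $X$ and real $s\ge0$, put
$$\mu(s,X)=\inf\{\|X-R\|:\operatorname{rank}R\le s\}.$$
Then
$$\mu(s+t,X+Y)\le\mu(s,X)+\mu(t,Y),\qquad \mu(s+t,XY)\le\mu(s,X)\mu(t,Y).\tag{1}$$
We also use Ky Fan's inequality [6, Chapter II]: for compact $X$ and orthonormal systems $(\xi_j)$ and $(\eta_j)$,
$$\sum_{j=0}^{n-1}|\langle X\xi_j,\eta_j\rangle|\le\sum_{j=0}^{n-1}\mu(j,X).\tag{2}$$

For $r>0$, the ideal $\mathcal L_{r,\infty}$ is defined by the quasi-norm $\|X\|_{r,\infty}=\sup_k(k+1)^{1/r}\mu(k,X)$. The closure of the finite rank operators in it is the ideal
$$\mathcal L^0_{r,\infty}=\{X:\mu(k,X)=o(k^{-1/r})\}.$$

A trace is a unitarily invariant linear functional. Equivalently, $\varphi(XY)=\varphi(YX)$ for $X$ in the ideal and $Y$ bounded. A bounded trace on $\mathcal L_{1,\infty}$ vanishes on $\mathcal L^0_{1,\infty}$. Indeed, it takes a single value $\lambda$ on all rank one projections. Its values $\lambda\sum_{k=1}^n1/k$ on the operators $\operatorname{diag}(1,\frac12,\dots,\frac1n,0,\dots)$ are bounded, so $\lambda=0$.

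We use two groups of standard facts about discrete groups.

**(K1)** Let a discrete Möbius group have an infinite limit set. It acts properly discontinuously off that set, and every orbit accumulates at every limit point. Subgroups of finite index have the same limit set. A non-parabolic element of infinite order fixes two limit points. See [1, Chapter 5] or [9].

**(K2)** If $\Gamma$ is a finitely generated Fuchsian group with limit set $\mathbb T$ and no parabolic elements, then $\mathbb D/\Gamma$ is compact. See [1, Theorem 10.4.3] and [8, Corollary 4.2.7].

The stabilizer of $\Omega$ has index at most two in $G$. It is finitely generated and has the same limit set, and $\nu$ is geometric for it. We may therefore assume from now on that **$G$ preserves $\Omega$**.

## 2. Magnifying the limit set

The magnification principle in this section is Sullivan's "conformal elevator", and its consequences for measures are known [12]. We derive them directly from (K2).

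**Lemma 1.** *There is $\varepsilon>0$ such that any three distinct points of $\Lambda$ are mapped by some $g\in G$ to points at mutual distances at least $\varepsilon$.*

*Proof.* By (K1), $\Gamma=Z^{-1}GZ$ is a finitely generated Fuchsian group with limit set $\mathbb T$. Each of its elements of infinite order fixes two points of $\mathbb T$, so none is parabolic. By (K2), there is $R<1$ such that every $\Gamma$-orbit in $\mathbb D$ meets $\{|z|\le R\}$.

Let $\Theta$ be the set of cube roots of unity. Every three-point subset of $\Lambda$ has the form $Z(h\Theta)$ with $h\in\operatorname{Aut}(\mathbb D)$. After applying an element of $G$, we may assume $|h(0)|\le R$. Such $h$ form a compact set. On this set, the least distance between two points of $Z(h\Theta)$ is a continuous positive function of $h$. ∎

Put $D=\operatorname{diam}\Lambda$ and $\Delta(x,t)=\{u\in\Lambda:|u-x|\le t\}$. Fix a subdivision of $\Lambda$ into finitely many nondegenerate arcs $J_i$ of diameter less than $\varepsilon/2$. Every arc of diameter at least $\varepsilon$ contains some $J_i$, since otherwise it would lie in the union of two adjacent ones.

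**Lemma 2.** *For $x\in\Lambda$ and $0<t\le D/4$, there is $g\in G$ such that $|g'|\asymp1/t$ on $\Delta(x,t)$ and $g\Delta(x,t)$ contains some $J_i$.*

*Proof.* Choose $z\in\Lambda$ with $|z-x|\ge D/2$. Follow $\Lambda$ from $x$ to the first point $y$ with $|y-x|=t$. Let $g$ be given by Lemma 1 for $x,y,z$. The arc just followed lies in $\Delta(x,t)$. Its image has diameter at least $\varepsilon$, so it contains some $J_i$.

Write $g(u)=(au+b)/\ell(u)$, where $\ell(u)=cu+d$ and $ad-bc=1$. Then $g'=\ell^{-2}$, and
$$|\ell(u_1)\ell(u_2)|=\frac{|u_1-u_2|}{|gu_1-gu_2|}\qquad(u_1\ne u_2\text{ in }\Lambda).\tag{3}$$
Thus $|\ell(x)\ell(y)|\asymp t$ and $|\ell(x)\ell(z)|\asymp|\ell(y)\ell(z)|\asymp1$. Solving these relations gives
$$|\ell(x)|\asymp|\ell(y)|\asymp t^{1/2},\qquad|\ell(z)|\asymp t^{-1/2}.$$

Let $u\in\Delta(x,t)$. Since $\ell$ is affine and $|u-x|\le|y-x|$,
$$|\ell(u)|\le|\ell(x)|+|\ell(y)-\ell(x)|\lesssim t^{1/2}.$$
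Since $|u-z|\ge D/4$, formula (3) gives $|\ell(u)\ell(z)|\ge1/4$. Hence also $|\ell(u)|\gtrsim t^{1/2}$. ∎

For $0<t\le D/8$, a *$t$-net* of a compact set $E\subset\Lambda$ is a maximal subset $\{x_j\}\subset E$ with mutual distances greater than $2t$. The sets $\Delta(x_j,t)$ are disjoint, and the sets $\Delta(x_j,2t)$ cover $E$.

**Corollary 3.**

1. *Every $t$-net of $\Lambda$ has $\asymp t^{-p}$ points.*
2. *Every complex geometric measure $\kappa$ equals $\kappa(\Lambda)\nu$.*

*Proof.* Let $\sigma$ be a nonzero positive geometric measure. Its support is closed and invariant, so it is all of $\Lambda$ by (K1). In particular, $\min_i\sigma(J_i)>0$. With $g$ as in Lemma 2,
$$1\asymp\sigma(g\Delta(x,t))=\int_{\Delta(x,t)}|g'|^p\,d\sigma\asymp t^{-p}\sigma(\Delta(x,t)).\tag{4}$$
Taking $\sigma=\nu$ and summing over a net, with radii $t$ and $2t$, proves part 1.

For part 2, let $\sigma$ be the real or imaginary part of $\kappa-\kappa(\Lambda)\nu$. Its Jordan parts $\sigma_\pm$ have equal mass, and they are geometric because $|g'|^p>0$. Suppose they are nonzero. As they are mutually singular, some compact set $E$ has $\sigma_+(E)>0=\sigma_-(E)$. If a $t$-net of $E$ has $N$ points, then (4) gives
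$$\sigma_+(E)\lesssim Nt^p\lesssim\sigma_-\{u:\operatorname{dist}(u,E)\le t\}.$$
The right side tends to $0$ with $t$, a contradiction. ∎

## 3. The upper bound in (a)

We use the classical representation of a Hankel matrix as an integral of rank one matrices (see [10, Chapter 6]). We then cut the integral in two, as in Marcinkiewicz's argument.

Let $m$ be planar Lebesgue measure divided by $\pi$. For $\phi\in L^2(\mathbb D,m)$, define a matrix on $\ell^2$ by
$$H(\phi)=\Big(\int_{\mathbb D}\phi(z)\,\bar z^{\,i+j}\,dm(z)\Big)_{i,j\ge0}.$$
Its Hilbert–Schmidt and trace norms satisfy
$$\|H(\phi)\|_2^2\le\int_{\mathbb D}|\phi|^2\,dm,\qquad\|H(\phi)\|_1\le\int_{\mathbb D}\frac{|\phi(z)|}{1-|z|^2}\,dm(z).\tag{5}$$
The first bound is Bessel's inequality for the orthonormal system $\sqrt{n+1}\,z^n$, since $n+1$ entries have $i+j=n$. The second holds because the rank one matrix $(\bar z^{\,i+j})$ has trace norm $(1-|z|^2)^{-1}$.

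Write $Z=\sum_{n\ge0}a_nz^n$. In the Fourier basis, the only possibly nonzero entries of $T$ are
$$\langle Tz^{-j-1},z^i\rangle=2a_{i+j+1}\qquad(i,j\ge0).$$
Also $\int_{\mathbb D}|Z'|^2\,dm=m(\Omega)<\infty$ and $\int_{\mathbb D}Z'\bar z^{\,n}\,dm=a_{n+1}$. Hence $T$ and $2H(Z')$ have the same singular values.

Put $\delta(u)=\operatorname{dist}(u,\Lambda)$ and $V(t)=m\{u\in\Omega:\delta(u)\le t\}$. The latter set is covered by the discs of radius $3t$ centred at the points of a $t$-net of $\Lambda$. By Corollary 3,
$$V(t)\lesssim t^{2-p}.$$
This extends from small $t$ to all $t>0$, because $\Omega$ is bounded and $p\le2$.

The Schwarz–Pick lemma, applied to $Z^{-1}$ on the disc with centre $Z(z)$ and radius $\delta(Z(z))$, gives $\delta(Z(z))\le(1-|z|^2)|Z'(z)|$. Equivalently,
$$\frac{|Z'(z)|}{1-|z|^2}\le\frac{|Z'(z)|^2}{\delta(Z(z))}.\tag{6}$$

Write $Z'=\phi_0+\phi_1$, where $\phi_0=Z'\,1_{\{\delta\circ Z\le t\}}$. By (5), (6) and the change of variables $u=Z(z)$,
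$$\|H(\phi_0)\|_2^2\le V(t)\lesssim t^{2-p}$$
and
$$\|H(\phi_1)\|_1\le\int_{\Omega\cap\{\delta>t\}}\frac{dm}{\delta}\le\int_t^\infty\frac{V(s)}{s^2}\,ds\lesssim t^{1-p}.$$
The last line uses $1/\delta=\int_\delta^\infty s^{-2}ds$ and $p>1$. For $k\ge1$, take $t=k^{-1/p}$. Then (1) gives
$$\mu(2k,H(Z'))\le k^{-1/2}\|H(\phi_0)\|_2+k^{-1}\|H(\phi_1)\|_1\lesssim k^{-1/p}.$$
Thus $T\in\mathcal L_{p,\infty}$. ∎

## 4. The lower bound in (a), and part (c)

The following covariance identity is also the starting point for (b) in [2, 5].

**Lemma 4.** *Let $g\in G$, write $g(u)=(au+b)/(cu+d)$ with $ad-bc=1$, and put $v(u)=(cu+d)^{-1}$. Thus $v\in C(\Lambda)$ and $v^2=g'$. There is a unitary $U$ such that, for all bounded Borel functions $f$ on $\Lambda$,*
$$UM_fU^*=M_{f\circ g},\qquad UTU^*=M_vTM_v.$$

*Proof.* Write $\gamma=Z^{-1}gZ$ as $\gamma(z)=(\alpha z+\beta)/(\bar\beta z+\bar\alpha)$ with $|\alpha|^2-|\beta|^2=1$. Set
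$$(U\xi)(z)=\frac{\xi(\gamma z)}{\bar\beta z+\bar\alpha}.$$
A change of variables shows that $U$ is unitary, and the first identity is immediate. Both $U$ and its inverse, which has the same form, preserve $H^2$. So $U$ commutes with $F$, and $UTU^*=[F,g\circ Z]$. Finally,
$$(cZ+d)[F,g\circ Z](cZ+d)=(cZ+d)F(aZ+b)-(aZ+b)F(cZ+d)=[F,Z].\qquad∎$$

*Proof of the lower bound.* For a Borel set $E\subset\Lambda$, put $T_E=M_{1_E}TM_{1_E}$. Between disjoint closed arcs of $\mathbb T$, the projection $P$ has the Cauchy kernel $(1-z\bar\zeta)^{-1}$. There $T$ has the continuous kernel
$$2\,\frac{Z(\zeta)-Z(z)}{1-z\bar\zeta},$$
which vanishes nowhere because $Z$ is injective. Hence $T_{J_i}\ne0$ for every $i$.

Let $\Delta=\Delta(x,t)$, and take $g$ from Lemma 2. By Lemma 4,
$$0<\min_i\|T_{J_i}\|\le\|T_{g\Delta}\|=\|M_vT_\Delta M_v\|\le\sup_\Delta|g'|\cdot\|T_\Delta\|.$$
Therefore $\|T_{\Delta(x,t)}\|\gtrsim t$.

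Given a large $n$, use Corollary 3 to choose $t\asymp n^{-1/p}$ such that a $t$-net $\{x_j\}$ of $\Lambda$ has at least $n$ points. Choose unit vectors $\xi_j,\eta_j$ supported in $Z^{-1}\Delta(x_j,t)$ with $|\langle T\xi_j,\eta_j\rangle|\gtrsim t$. These sets are disjoint, so (2) gives
$$\sum_{j<n}\mu(j,T)\ge c_1n^{1-1/p}$$
for a constant $c_1>0$. By §3 and $p>1$, we also have $\sum_{j<k}\mu(j,T)\le C_1k^{1-1/p}$ for all $k\ge1$.

Fix an integer $N\ge2$ with $c_1N^{1-1/p}\ge2C_1$. For large $k$,
$$Nk\,\mu(k,T)\ge\sum_{k\le j<Nk}\mu(j,T)\ge C_1k^{1-1/p}.$$
Since $\mu(k,T)$ is nonincreasing, the lower bound follows for all $k$. This completes the proof of (a). ∎

*Proof of (c).* We now have $\mu(k,|T|^p)\ge c^p/(k+1)$. For every Dixmier trace, the definition immediately gives $\mathrm{Tr}_\omega(|T|^p)\ge c^p>0$.

More generally, let $\varphi$ be a positive trace and let $0\le X\in\mathcal L_{1,\infty}$. Matching eigenvectors gives a partial isometry $Y$, with initial space $(\ker T)^\perp$, such that $X\le c^{-p}\|X\|_{1,\infty}\,Y|T|^pY^*$. Hence
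$$0\le\varphi(X)\le c^{-p}\|X\|_{1,\infty}\,\varphi(|T|^p).$$
So $\varphi$ is bounded, and $\varphi(|T|^p)=0$ forces $\varphi=0$. ∎

## 5. Taking powers

The next lemma replaces all the operator integration in [5]. The idea is that, after rescaling, the operators involved commute exactly modulo sequences of "small rank plus small norm". Discarding such sequences is a familiar device in the spectral theory of Toeplitz matrices [14], and tracial ultraproducts are built in a similar way.

**Lemma 5.** *Let $r>0$, let $A,B\in\mathcal L_{r,\infty}$ be positive, and let $W$ be bounded, positive and invertible. Then*
$$B-WA\in\mathcal L^0_{r,\infty}\quad\Longrightarrow\quad B^r-W^rA^r\in\mathcal L^0_{1,\infty}.$$

*Proof.* Call a bounded sequence of operators $(X_n)_{n\ge1}$ *negligible* if $\mu(\theta n,X_n)\to0$ for every $\theta>0$. By (1), the negligible sequences form a closed two-sided $*$-ideal in the C\*-algebra of all bounded sequences of operators. Let $Q$ be the quotient C\*-algebra.

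*Step 1: pass to commuting elements.* Put
$$A_n=n^{1/r}A,\quad B_n=n^{1/r}B,\quad R_n=(1+A_n)^{-1},\quad S_n=(1+B_n)^{-1}.$$
Subtracting from $B-WA$ its adjoint shows that $AW-WA\in\mathcal L^0_{r,\infty}$. Every $X\in\mathcal L^0_{r,\infty}$ satisfies $\mu(\theta n,n^{1/r}X)\to0$. Since $R_n$ and $S_n$ are contractions, the two bounded sequences
$$\begin{aligned}WR_n-R_nW&=R_n(A_nW-WA_n)R_n,\\(1-S_n)R_n-S_nW(1-R_n)&=S_n(B_n-WA_n)R_n\end{aligned}$$
are negligible. Let $a,b,w\in Q$ be the classes of $(R_n)$, $(S_n)$ and the constant sequence $(W)$. We have shown that
$$wa=aw,\qquad a=b\,\big(a+w(1-a)\big).$$

By Gelfand's theorem, the unital C\*-algebra generated by $a$ and $w$ is $C(K)$ for a compact space $K$. Since $0\le a\le1$ and $w$ is bounded below by a positive constant, $a+w(1-a)$ is invertible in $C(K)$. Thus $b\in C(K)$. The continuous functions $x=1/a-1$ and $y=1/b-1$, from $K$ to $[0,\infty]$, then satisfy
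$$y=wx.$$

Continuous functional calculus commutes with $*$-homomorphisms. Applying this to $(R_n)$ and $(S_n)$ shows that, for every $h\in C([0,\infty])$, the sequences $(h(A_n))$ and $(h(B_n))$ have classes $h(x)$ and $h(wx)$. Likewise $(W^r)$ has class $w^r$.

*Step 2: cut off the large eigenvalues.* The operator $A_n$ has at most $n\|A\|_{r,\infty}^r/L^r$ eigenvalues greater than $L$, and similarly for $B_n$. Fix $L>0$ so that both numbers are at most $n/4$ for all $n$. Choose $\psi,h\in C([0,\infty])$ with
$$\psi=1\text{ on }[0,L],\qquad\psi=0\text{ on }[2L,\infty],\qquad h(s)=s^r\text{ for }s\le2L(1+\|W\|).$$
Then $(h(wx)-w^rh(x))\psi(x)=0$ on $K$. By Step 1, the sequence
$$Y_n=\big(h(B_n)-W^rh(A_n)\big)\psi(A_n)$$
is negligible.

Consider the intersection of the spectral subspaces of $A_n$ and $B_n$ for $[0,L]$. It has codimension at most $n/2$, and on it $Y_n$ agrees with $B_n^r-W^rA_n^r=n(B^r-W^rA^r)$. These two operators therefore differ by an operator of rank at most $n/2$. Hence
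$$n\,\mu(n,B^r-W^rA^r)\le\mu(n/2,Y_n)\longrightarrow0.\qquad∎$$

## 6. Proof of (b)

First we show that
$$[M_f,T],\ [M_f,T^*]\in\mathcal L^0_{p,\infty}\qquad(f\in C(\Lambda)).\tag{7}$$
If $q$ is a trigonometric polynomial, then $[q,F]$ has finite rank, and so does $[q,T]=[[q,F],Z]$. Moreover,
$$\|[M_f-q,T]\|_{p,\infty}\lesssim\|f\circ Z-q\|_\infty$$
by (a). Uniform approximation gives the first inclusion in (7), and taking adjoints gives the second.

Fix $g\in G$, with $U$ and $v$ as in Lemma 4. Put
$$A=T^*T,\qquad B=UAU^*=M_{\bar v}T^*M_{|v|^2}TM_v,\qquad W=M_{|v|^4}=M_{|g'|^2}.$$
Then $A$ and $B$ are positive elements of $\mathcal L_{p/2,\infty}$, and $W$ is positive and invertible.

Move the multiplication operators in $B$ to the left. By (7), each error term contains one factor from $\mathcal L^0_{p,\infty}$ and another from $\mathcal L_{p,\infty}$. So (1) gives $B-WA\in\mathcal L^0_{p/2,\infty}$. Lemma 5 with $r=p/2$ now yields
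$$U|T|^pU^*-M_{|g'|^p}|T|^p\in\mathcal L^0_{1,\infty}.\tag{8}$$

Let $\varphi$ be a bounded trace. By (a), the functional $f\mapsto\varphi(M_f|T|^p)$ is bounded on $C(\Lambda)$, so it is given by a complex Borel measure $\kappa$. The trace $\varphi$ is unitarily invariant and vanishes on $\mathcal L^0_{1,\infty}$. Therefore Lemma 4 and (8) give
$$\int f\,d\kappa=\varphi\big(M_{f\circ g}\,U|T|^pU^*\big)=\varphi\big(M_{(f\circ g)|g'|^p}|T|^p\big)=\int(f\circ g)\,|g'|^p\,d\kappa.$$
This holds for all $f\in C(\Lambda)$ and $g\in G$, so $\kappa$ is geometric. By Corollary 3,
$$\kappa=\kappa(\Lambda)\,\nu=\varphi(|T|^p)\,\nu.$$
This proves (b) and completes the proof of the theorem. ∎

## References

1. A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.
2. A. Connes, *Noncommutative Geometry*, Academic Press, 1994.
3. A. Connes, G. Levitina, E. McDonald, F. Sukochev and D. Zanin, *Noncommutative geometry for symmetric non-self-adjoint operators*, arXiv:1808.01772.
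4. A. Connes, E. McDonald, F. Sukochev and D. Zanin, *Conformal trace theorem for Julia sets of quadratic polynomials*, Ergodic Theory Dynam. Systems 39 (2019), 2481–2506.
5. A. Connes, F. Sukochev and D. Zanin, *Trace theorem for quasi-Fuchsian groups*, Sb. Math. 208 (2017), 1473–1502; arXiv:1703.05447.
6. I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, American Mathematical Society, 1969.
7. J. Huang, F. Sukochev and D. Zanin, *Operator $\theta$-Hölder functions with respect to $\|\cdot\|_p$, $0<p\le\infty$*, arXiv:2110.09708.
8. S. Katok, *Fuchsian Groups*, University of Chicago Press, 1992.
9. B. Maskit, *Kleinian Groups*, Springer, 1988.
10. V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
11. R. Ponge, *Noncommutative geometry, spectral asymptotics, and semiclassical analysis, II. Operator-theoretic tools*, arXiv:2611.25392.
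12. D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.
13. D. Sullivan, *Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups*, Acta Math. 153 (1984), 259–277.
14. E. E. Tyrtyshnikov, *A unifying approach to some old and new theorems on distribution and clustering*, Linear Algebra Appl. 232 (1996), 1–43.
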